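# The critical contact process with independent disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contact process on $\mathbb Z^d$, $d\ge2$, with i.i.d. infection and recovery rates bounded away from zero and infinity. We prove that survival with complete convergence at a given rate implies local survival at a smaller rate. Hence the critical process dies out if and only if it satisfies complete convergence, whatever the strength of the disorder. On Galton–Watson trees with non-constant offspring, we prove that the critical process dies out, with no further hypothesis.

## 1 Introduction

This paper asks whether independent randomness can make a contact process survive at its critical rate. Deterministic constructions can do so, as shown by Madras, Schinazi and Schonmann [17], Salzano and Schonmann [21], and Bethuelsen, Baptista da Silva and Valesin [3].

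An *environment* $\omega$ gives a weight $w_e$ to each edge of a graph and a recovery rate $r_x$ to each site. An infected site $x$ recovers at rate $r_x$ and transmits across each incident edge $e$ at rate $\lambda w_e$. We write $\xi^A_t$ for the infected set at time $t$ when $A$ is initially infected, and $\zeta(A)$ for the probability that this set is never empty.

The process *survives* if $\zeta(A)>0$ for finite non-empty $A$. It *survives locally* if, with positive probability, a given site is infected at arbitrarily large times. The corresponding thresholds are $\lambda_c^{\rm glob}\le\lambda_c^{\rm loc}$. By duality (see [15]), *complete convergence* from finite sets is the property

$$P(\xi_t^A\cap B\ne\varnothing)\xrightarrow{t\to\infty}\zeta(A)\zeta(B)\qquad\text{for all finite }A,B.\tag{CC}$$

It is the analogue of uniqueness of the infinite cluster in percolation, and it holds trivially when the process dies out.

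Our result has the following background.

1. On homogeneous $\mathbb Z^d$, the critical process dies out, by the block construction of Bezuidenhout and Grimmett [4]. This extends to environments that are refreshed over time [23].
2. Every value in $(0,\lambda_c(\mathbb Z))$ is the critical rate of a tree of bounded degree on which the critical process survives locally [3]. These trees alternate "deserts", which are hard to cross, with "oases", which hold the infection for a long time.
3. Static i.i.d. environments on $\mathbb Z^d$ have been studied since [6, 13], and physicists predict a continuous transition [11]. The block construction works on half-spaces, but it breaks down on the whole lattice; see [24]. The shape theorem of [8] assumes that every rate is supercritical. We know of no previous result on the critical process for general i.i.d. disorder on $\mathbb Z^d$, $d\ge2$.
4. For Bernoulli percolation, continuity was recently obtained from an inequality conjectured by Kozma and Nitzan [14]; see [9]. That inequality concerns independent edges. A static environment correlates the graphical construction along entire time lines.
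5. The critical process dies out on regular trees [19, 20]. For Galton–Watson trees, [5, 12] determine when $\lambda_c^{\rm glob}>0$, and [25] shows that the two thresholds can be equal and positive.

Here is our main result.

**Theorem 1.**

*(a) Let $d\ge2$. Let $(w_e)$ and $(r_x)$ be independent i.i.d. families on $\mathbb Z^d$, with values in a compact subset of $(0,\infty)$. Suppose that at rate $\lambda$, for almost every $\omega$, the process survives and satisfies (CC). Then $\lambda>\lambda_c^{\rm loc}$. In particular, at $\lambda_c^{\rm glob}$ the process dies out if and only if it satisfies (CC).*

*(b) Consider a Galton–Watson tree with non-constant offspring number, and let $w\equiv r\equiv1$. The set of $\lambda>0$ at which the process survives with positive probability is open. In particular, the critical process dies out.*

Part (a) falls short of unconditional extinction at criticality on $\mathbb Z^d$. It leaves open the possibility that the critical process survives and violates (CC).

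The proof of (a) builds oases out of survival itself. An oasis has *strength* $\mu$ if it loses the infection with probability at most $e^{-\mu}$ per time block. We follow the set of sites that exchange infection with a given site as the time scale increases. If this set grows quickly, nearly independent oases merge and their strengths add. If it stalls, we use Harris' inequality to find a less favourable environment in which it splits into many pieces that all still survive. This also certifies a large strength. Eventually the oases are strong enough to cross every relevant desert, which gives a finite-size criterion.

The idea that strengths add comes from strong-disorder renormalization [11]; it appears in rigorous work in [18, 22]. Lemmas 4 and 5 are inspired by arguments for $1/|x-y|^2$ percolation [1, 7]. The appendix adapts the last-exit and steering arguments of Grimmett and Marstrand [10].

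### 1.1 Open questions

**Question 1.** In the setting of Theorem 1(a), does (CC) hold at every rate? This would give extinction at criticality.

**Question 2.** Does Theorem 1(a) remain true when $w_e=0$ is allowed?

### 1.2 Organization of the paper

Section 2 states the finite-size criterion, Theorem 2, and proves Theorem 1. Section 3 gives estimates in a fixed environment. Section 4 defines oases and derives Theorem 2 from three propositions. These are proved in Section 5 and the appendix.

### 1.3 Notation, graphical construction

We write $\mathbb P$ for the law of $\omega$, and $P$ for the law of the recovery marks and transmission arrows given $\omega$. The notation $S\leadsto S'$ means that an infection path joins the space-time sets $S$ and $S'$. Put $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$ and
$$p_t(A,B)=P(A\times\{0\}\leadsto B\times\{t\}),\qquad \iota_T(A,B)=P(A\times[0,T]\leadsto B\times[0,T]).$$
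A superscript $W$ confines paths to the set of sites $W$. A set is *full* when all its sites are infected. We write $\omega'\le\omega$ if $w'\le w$ and $r'\ge r$. Constants $c,C$ depend only on $d$, $\lambda$ and $\mathbb P$.

We use the following standard facts.

- By time reversal, $p_t$ and $\iota_T$ are symmetric, and the strong Markov property holds in both time directions.
- Harris' inequality holds for $P$ and for $\mathbb P$.
- *Finite speed.* For $T\ge1$, paths from $\{x\}\times[0,T]$ reach distance $CT$ by time $T$ with probability at most $e^{-T}$.
- *Mass transport.* Under a translation-covariant rule for sending mass between sites, the expected masses sent and received by $0$ are equal.
- *Hoeffding's inequality.* Take $n$ indicators with means at most $0.1$, independent within each residue class of indices modulo $k$. Their average exceeds $0.2$ with probability at most $e^{-\lfloor n/k\rfloor/50}$.

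## 2 Proof of main result

We regard $\mathbb Z^2$ as a subset of $\mathbb Z^d$.

**Theorem 2.** *Under the hypotheses of Theorem 1(a), there is $C$ such that the following holds for every $\varepsilon>0$. There exist $\ell$, $U$ and families $\mathcal A_z$, $z\in\mathbb Z^2$, of non-empty subsets of $\ell z+\Lambda_{C\ell}$. Each family is determined covariantly by the environment in its box. With $\mathbb P$-probability at least $1-\varepsilon$:*

- *$\mathcal A_0$ is non-empty;*
- *for every $A\in\mathcal A_0$ and every neighbour $z$ of $0$, the process started from $A$ and confined to $\Lambda_{C\ell}$ contains a member of $\mathcal A_z$ at time $U$ with probability at least $1-\varepsilon$.*

*Proof of Theorem 1(a).* Call $z$ open if the translate to $z$ of this event holds. The range of dependence does not depend on $\varepsilon$. For small $\varepsilon$, by [16], there is almost surely an infinite north-east path $z_0,z_1,\dots$ of open sites.

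Choose $\lambda'<\lambda$ so that, for every $\omega$, lowering the rate deletes an arrow of $\Lambda_{C\ell}\times[0,U]$ with probability at most $\varepsilon$. Run the process at rate $\lambda'$ from a member of $\mathcal A_{z_0}$. Call $(i,n)$ occupied if the infected set at time $nU$ contains a member of $\mathcal A_{z_i}$.

Given the past, an occupied $(i,n)$ makes its neighbours at level $n+1$ occupied with probability at least $1-4\varepsilon$. The events that ensure this have a bounded range of dependence in $i$. By [16] again, the occupied sites dominate oriented percolation on a half-line with density close to one. That process returns to the origin infinitely often with positive probability. So there is local survival at $\lambda'$. ∎

*Proof of Theorem 1(b).* Survival here means that infinitely many vertices are ever infected, which also covers explosion. Reveal the number of children of a vertex just after its first infection. The revealed tree and the infected set then form a discrete-time Markov chain with countably many states. Call a state *pending* if an offspring number is about to be revealed.

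Let $f$ be the survival probability at rate $\lambda$ as a function of the state, and suppose its initial value is $\theta>0$. Let $k_0$ be the least possible offspring number, and $p\in(0,1)$ its probability. Fix a large integer $K$.

By Lévy's zero-one law, on survival the chain visits a pending state with $f\ge1-p/(2K)$. From such a state, the outcome $k_0$ leads to a state with $f\ge1-1/(2K)$. At each of the first $K$ such visits we *reserve* the new vertex: we keep only its first $k_0$ children and continue on the pruned tree. For $j\le K$, the $j$-th reservation takes place with probability at least $\theta(1-1/(2K))^{K}\ge\theta/2$.

Given the past, a reserved vertex has a $(k_0+1)$-th child and transmits to it before recovering with probability $(1-p)\lambda/(1+\lambda)$. For large $K$, the expected number of children infected in this way exceeds one.

Keep the same reservation rule, as a function of the chain's history, and change the rate to $\lambda'$. The expectation just considered is a countable sum of non-negative continuous functions of $\lambda'$. It therefore still exceeds one for some $\lambda'<\lambda$. Each of these children has an unexplored subtree in which the procedure can be repeated independently. This gives a supercritical branching process of infected vertices at rate $\lambda'$. ∎

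## 3 Estimates for sites and finite sets

From now on the hypotheses of Theorem 1(a) are in force. Call $x$ *good* if $p_t(x,x)\ge\delta$ for all $t\ge0$, and let $\mathcal G$ be the set of good sites. By (CC) we can fix $\delta>0$ so that $\gamma:=\mathbb P(0\in\mathcal G)>0$. Goodness is increasing in $\omega$.

By ergodicity, almost surely some good site starts an infinite infection path at time $0$. Thus $\zeta(\mathcal G\cap\Lambda_r)\to1$, and (CC) gives
$$\sup_{Y\subset\mathcal G\text{ finite}}\ \liminf_{t\to\infty}p_t(Y,Y)=1\quad\text{a.s.}\tag{1}$$
We make no further use of (CC). The lemmas of this section hold in every environment.

### 3.1 A distance between good sites

Set $a=\delta^2/4$ and $\tau(x,y)=\inf\{T\ge 0:p_s(x,y)\ge a\text{ for all }s\ge T\}$.

**Lemma 1.** *Let $x,x'$ be good. Suppose $\tau(x,y)\le T$ for all $y\in Y$ and $\tau(x',y')\le T$ for all $y'\in Y'$. Then $\tau(x,x')\le C_1T/\iota_T(Y,Y')$, where $C_1=C_1(\delta)$.*

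*Proof.* Apply the strong Markov property when the infection from $Y\times[0,T]$ first reaches $Y'$. This gives $P(Y\times[0,T]\leadsto(x',2T))\ge a\,\iota_T(Y,Y')$. The same argument backwards in time gives $p_{3T}(x,x')\ge\eta:=a^2\iota_T(Y,Y')$.

Start from $x$ and let $K=\lceil C/\eta\rceil$. With probability at least $\delta/2$, the site $x$ is infected at $\delta K/2$ or more of the times $3jT$, $0\le j<K$. Each such time gives a fresh chance $\eta$ of infecting $x'$. For large $C$, the site $x'$ is therefore infected by time $3KT$ with probability at least $\delta/4$. Goodness of $x'$ completes the proof. ∎

Fix an integer $b\ge\max(2,2C_1/a^2)$. For good $x,y$, let $D(x,y)$ be the least integer $t\ge0$ with $\tau(x,y)\le b^t$. By Lemma 1, $D$ is finite and
$$D(x,z)\le\max\{D(x,y),D(y,z)\}+1.\tag{2}$$
Put $B(x,t)=\{y\in\mathcal G:D(x,y)\le t\}$. By finite speed, $B(x,t)\subset x+\Lambda_{Cb^t}$.

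### 3.2 Gluing and decoupling

For a finite set $Y$, let $q(Y,h)$ be the probability that $(y,0)\leadsto(y',h)$ for all $y,y'\in Y$.

**Lemma 2.** *Let $I$ consist of $n\ge15$ consecutive multiples of $h$. Let $\sigma$ and $\sigma'$ be space-time sets lying before and after $I$, respectively. Put*
$$F=\{v\in I:\sigma\leadsto Y\times\{v\}\},\qquad F'=\{v\in I:Y\times\{v\}\leadsto\sigma'\}.$$
*With $q=q(Y,h)$,*
$$P(|F|+|F'|\ge1.3n,\ \sigma\not\leadsto\sigma')\le3e^{-q^2n/200}.$$

*Proof.* For the first $n'=n-1$ times $v\in I$, let $\chi_v$ indicate that the event defining $q$ occurs on $[v,v+h]$. Consider
$$\sum_v(\chi_v-q),\qquad\sum_v\mathbf 1_F(v)(q-\chi_v),\qquad\sum_v\mathbf 1_{F'}(v+h)(q-\chi_v).$$
These are martingale sums, the last in reversed time. By the Azuma–Hoeffding inequality, each exceeds $qn'/16$ with probability at most $e^{-q^2n/200}$.

Suppose none does, and $|F|+|F'|\ge1.3n$. Then
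$$\sum_v\chi_v\big(\mathbf 1_F(v)+\mathbf 1_{F'}(v+h)\big)\ge\tfrac54qn'-\tfrac18qn'>\sum_v\chi_v.$$
So some $v\in F$ has $\chi_v=1$ and $v+h\in F'$, and hence $\sigma\leadsto\sigma'$. ∎

The same proof applies to confined paths, with $q$ computed for confined paths.

**Lemma 3.** *Suppose $\iota_T(Y_i,Y_j)\le1/(8m^2)$ for $1\le i<j\le m$. Let $F_i$ be an event that is a decreasing function of finitely many connections between points of $Y_i\times[0,T]$. Then $P(\bigcap_iF_i)\le2\prod_iP(F_i)$.*

*Proof.* We use a theorem of van den Berg, Häggström and Kahn [2, Theorem 1.3 and Section 3]. In independent percolation on a directed graph, the forward cluster of a source is positively associated conditionally on not reaching a given set. This applies to the graphical construction by discretizing time.

Let $\mathcal C$ be the forward cluster of $Y_1\times[0,T]$. Let $\mathcal N$ be the event that $\mathcal C$ misses $X=\bigcup_{j\ge2}Y_j\times[0,T]$, and put $F=\bigcap_{j\ge2}F_j$. The event $F_1$ is decreasing in $\mathcal C$. On $\mathcal N$, paths ending in $X$ avoid $\mathcal C$, and the construction off $\mathcal C$ is unexplored. So $P(F\mid\mathcal C)$ is increasing in $\mathcal C$ on $\mathcal N$.

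Harris' inequality and the quoted theorem give
$$P(F_1\cap F)\le P(F_1\cap F\mid\mathcal N)\le P(F_1\mid\mathcal N)P(F\mid\mathcal N)\le\frac{P(F_1)P(F)}{(1-1/(8m))^{2}}.$$
Iterate, and note that $(1-1/(8m))^{-2m}\le2$. ∎

**Lemma 4.** *There is an integer $K_0=K_0(\delta)$ with the following property. If $y$ is good, $T>0$, and $a_j,b_j\in[2K_0^jT,\,1000K_0^jT]$ for $1\le j\le J$, then*
$$P\big((y,-a_j)\not\leadsto(y,b_j)\text{ for all }j\le J\big)\le(1-\delta^3/4)^J.$$

*Proof.* Take $T$ as the unit of time and write $K=K_0\ge1000$. Let $A_j(u)$ be the event that $(y,u-a_i)\not\leadsto(y,u+b_i)$ for all $i\le j$. Define
$$X_j=K^{-j}\int_0^{K^j}\mathbf 1_{A_j(u)}\,du,\qquad \bar X_j=K^{-j}\int_0^{K^j}\mathbf 1_{A_{j-1}(u)}\,du.$$
The probability to be bounded is $EX_J$.

The variable $\bar X_j$ is an average of $K$ time translates of $X_{j-1}$. Each translate is independent of all but $4003$ of them. Hence $\operatorname{Var}\bar X_j\le(4003/K)EX_{j-1}^2$.

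Condition on the construction during $[-K^j,2K^j]$. This determines the events $A_{j-1}(u)$ in the integral, as well as $V=\{(y,-K^j)\leadsto(y,2K^j)\}$. On $V$, each connection $(y,u-a_j)\leadsto(y,u+b_j)$ has conditional probability at least $\delta^2$. Since $X_j\le\bar X_j$, we get $EX_j^2\le E[\bar X_j^2(1-\delta^2\mathbf 1_V)]$. Splitting $\bar X_j$ into its mean and its fluctuation gives
$$\|X_j\|_2\le\Big(\sqrt{1-\delta^3}+\sqrt{4003/K}\Big)\|X_{j-1}\|_2.$$
For large $K$ the factor is at most $1-\delta^3/4$. ∎

## 4 Proof of Theorem 2

Let $h$ and $L=nh$ be powers of $b$. The $j$-th *block* is $I_j=\{jL+h,\dots,jL+nh\}$. Given $Y$, say that $v'\in I_{j+1}$ is *well fed* if $Y\times\{v\}\leadsto Y\times\{v'\}$ for at least $3/4$ of the $v\in I_j$. Let $E_j$ be the event that at least $3/4$ of $I_{j+1}$ is well fed.

A finite set $Y\subset\mathcal G$ is an **$(L,\mu)$-oasis** if, for some such *mesh* $h$,
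$$p_v(Y,Y)\ge0.999\ \text{ for all }v\ge h,\qquad n\ge\big(\mu/q(Y,h)\big)^8,\qquad P(E_0^c)\le e^{-\mu}.\tag{3}$$
We always take $\mu$ larger than a suitable constant.

Given a source of infection, say that $Y$ is *lit* in block $j$ if it contains an infected site at $3/4$ or more of the times in $I_j$. An oasis has two basic properties.

**(L1)** If $Y$ is full at a stopping time, then with probability at least $0.99$ it is lit in the first block that begins at least $h$ later.

**(L2)** Fix a source and a later block $j$. Outside an event of probability $e^{-2\mu^2}$, if $Y$ is lit in block $j$, then it is full at some time of $I_j$ and it contains an infected site at every well-fed time of $I_{j+1}$. In that case, if $E_j$ holds, $Y$ is lit in block $j+1$.

Property (L1) follows from Markov's inequality. For (L2), Lemma 2 bounds the exceptional probability by $(1-q)^{n/2}+3ne^{-q^2n/200}$, and $q^2n\ge\mu^2n^{3/4}$.

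**Proposition 1** (Merging). *Let $1\le m\le\mu$. Let $Y_1,\dots,Y_m$ be $(L,\mu)$-oases with $\iota_{2L}(Y_i,Y_j)\le1/(8m^2)$ for $i\ne j$. Let $g\ge\mu$ be an integer such that, for $i\ne j$, the process started from $Y_i$ fills $Y_j$ within time $gL$ with probability at least $1/g$. Then $Y_1$ is a $(KL,m\mu/16)$-oasis for every power $K$ of $b$ in $[g^{10},e^{\mu/16}]$.*

**Proposition 2** (Strong oases). *For every $A$ and all large $t_*$, there is an integer $t\in[t_*,2t_*]$ such that*
$$\mathbb P\big(0\in\mathcal G,\ B(0,t)\text{ contains a }(b^t,At_*)\text{-oasis}\big)\ge\gamma/2.$$

Next we measure the cost of crossing a desert. Fix a large constant $t_0$. For integers $t\ge t_0$, call $x,y$ *$t$-adjacent in $W$* if $\iota^W_{b^t}(x,y)\ge b^{-t}$. Lattice neighbours in $W$ are always $t_0$-adjacent. Let $\rho^W(x,y)$ be the least sum of the values $t$ along a chain of adjacencies from $x$ to $y$. We omit $W$ when it is $\mathbb Z^d$. With $\rho=\rho^W(x,y)$,
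$$P\big((x,0)\leadsto\{y\}\times[0,b^{C\rho}]\text{ inside }W\big)\ge b^{-C\rho}.\tag{4}$$
For a single adjacency, as in [3, Lemma 3], the expected measure of the starting times $s\in[-1,b^t]$ with $(x,s)\leadsto\{y\}\times[0,b^t]$ is at least $cb^{-t}$. So some $s$ succeeds with probability at least $cb^{-2t}$. The strong Markov property extends this to chains. In particular, distinct sites at cost at most $r$ are $Cr$-adjacent.

Put $\beta=\gamma/20$. Let $\nu(t)$ be the largest integer $v$ such that, with $\mathbb P$-probability at least $\beta$, at least $v$ sites are $t$-adjacent to $0$. Let $\mathcal X(t,R)$ be the set of environments in which $\{0\}\times[0,b^t]$ reaches the boundary of $\Lambda_R$ by time $b^t$ with probability at least $b^{-t}$. Let $R(t)$ be the least $R$ with $\mathbb P(\mathcal X(t,R))<\beta$. Then $2\le R(t)\le Cb^t$.

For a large integer $K_1$ and $u\ge1$, set $t_u=K_1^u$, $\nu_u=\nu(t_u)$ and $R_u=R(t_u)$. With $R_0=1$, define
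$$f_u=\sum_{v=1}^uK_1^{v-u}\big(1+\log(R_v/R_{v-1})\big).$$

**Proposition 3** (Crossing deserts). *The following hold with $C$ independent of $K_1$.*

*(a) With probability at least $1-\beta$, at least $\nu(t)$ sites $y$ satisfy $\rho(0,y)\le Ct$.*

*(b) For $Q\ge1$ and $x\in\Lambda_{QR_u}$, we have $\mathbb E\,\rho^{W}(0,x)\le CQf_ut_u$, where $W=\Lambda_{CQR_u}$.*

*Proof of Theorem 2.*

**Step 1: choice of scale.** We claim that there is $A_0$ such that
$$f_{u+3}\le A_0\,\nu_{u+2}/\nu_{u+1}\quad\text{for infinitely many }u.\tag{5}$$
We have $1\le f_u\le Ct_u$ and $\bar f_u:=u^{-1}\sum_{v\le u}f_v\le2+2u^{-1}\log R_u$. By Proposition 3(b), with probability at least $1/2$, half the sites of $\Lambda_{R_u}$ are at cost at most $Ct_u^2$ from $0$. Hence $\nu_{3u}\ge R_u$ for large $u$.

If (5) fails for every $A_0$, then $f_u\to\infty$ and eventually $\nu_{u+2}/\nu_{u+1}\le f_{u+3}$. Jensen's inequality gives $\log\nu_{3u}\le O(1)+4u\log\bar f_{4u}$. So $\bar f_u\le O(1)+8\log\bar f_{4u}$. As $\bar f_u\to\infty$, we get $\bar f_{4u}\ge\exp(\bar f_u/10)$ for all large $u$. Iterating contradicts $\bar f_u\le CK_1^u$.

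**Step 2: one more merger.** Let $A$ be a large constant, and let $u$ be large and satisfy (5). Take $t\in[t_u,2t_u]$ from Proposition 2, and put $R=R_{u+3}$. Let $S$ be the set of good sites $x$ such that:

- $B(x,t)$ contains a $(b^t,At_u)$-oasis;
- $|B(x,2t)|\le\nu_{u+1}$;
- at least $\nu_{u+2}$ sites are at cost at most $Ct_{u+2}$ from $x$;
- the translate of $\mathcal X(t_{u+3},R)$ to $x$ fails.

The sites of $B(x,2t)$ are $t_{u+1}$-adjacent to $x$, so $\mathbb P(0\in S)\ge\gamma/2-3\beta$.

Put $m=\lceil\beta f_{u+3}/A_0\rceil$. Call $x\in S$ *rich* if there are $x_1=x,x_2,\dots,x_m\in S$, at cost at most $2Ct_{u+2}$ from $x$, with $D(x_i,x_j)>2t$ for $i\neq j$.

Let each non-rich $x\in S$ send unit mass to every site at cost at most $Ct_{u+2}$. The senders to a given site are covered by at most $m-1$ balls $B(x_i,2t)$ with $x_i\in S$. By mass transport,
$$\mathbb P(0\in S,\ 0\text{ is not rich})\le(m-1)\nu_{u+1}/\nu_{u+2}\le\beta.$$
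So $0$ is rich with probability at least $\gamma/4$.

For rich $x$, apply Proposition 1 to the oases of $x_1,\dots,x_m$. For large $A$ we have $m\le At_u$, and Lemma 1 gives the bound on $\iota$. By (3), each oasis has $q\ge b^{-t}$, so (4) allows $g=b^{Ct_{u+2}}$. Hence $B(x,t)$ contains an $(L',\mu')$-oasis $Y$ with
$$L'\le b^{Ct_{u+2}},\qquad\mu'\ge\frac{\beta A}{16A_0K_1^3}\,f_{u+3}t_{u+3}.\tag{6}$$
We choose $K_1$ at the outset so that $4L'\le b^{t_{u+3}}$.

**Step 3: confinement.** The backward argument of Lemma 1 shows that $Y\times[0,3L']$ reaches the boundary of $x+\Lambda_R$ by time $3L'$ with probability at most $b^{-t_{u+3}}/a$. Confining paths to this box therefore reduces $q$ by at most half. So (L2) persists, and (L1) holds with $0.9$ in place of $0.99$.

By Harris' inequality, conditioning on no exit can only increase the probability that the confined event $E_j$ fails. That probability is thus at most $2e^{-\mu'}$. Also, the sites of $Y$ are $t_{u+3}$-adjacent to $x$ in the box, and the confined $q$ is at least $b^{-t_{u+3}}$.

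Call a set with these confined properties a *confined oasis at $x$*. Its existence depends only on the environment in $x+\Lambda_R$, and has probability at least $\gamma/4$.

**Step 4: the criterion.** Choose $Q$ with $(1-\gamma/4)^Q\le\varepsilon$, and put $\ell=3QR$. The sites $\ell z+3Ri\,e_1$, $0\le i<Q$, have disjoint boxes. With probability at least $1-\varepsilon$, one of them has a confined oasis. Choose one, $Y_z$, by a fixed rule.

By Proposition 3(b), with probability at least $1-\varepsilon$, every candidate site of $z$ is at cost at most $\rho_*=C(Q,\varepsilon)f_{u+3}t_{u+3}$ from every candidate site of its neighbours, inside $\ell z+\Lambda_{C\ell}$. By (4), a full $Y_z$ then fills a neighbouring $Y_{z'}$ within time $g'$ with probability at least $1/g'$. Here $g'$ is a power of $b$ with $L'\le g'\le b^{C\rho_*}$.

Put $U=g'^3$. By (6), we can choose $A$ so that $U\le e^{\mu'/2}$. Let $\mathcal A_z$ consist of the subsets of the box of $Y_z$ from which the process confined to that box fills $Y_z$ in every block up to time $U$, with probability at least $1-\varepsilon$. If $Y_z$ does not exist, let $\mathcal A_z$ be empty.

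Start from a member of $\mathcal A_z$. Confine the process to $\ell z+\Lambda_{C\ell}$ until time $U$, and to the box of $Y_{z'}$ afterwards. Outside probability $\varepsilon$, there are at least $cg'^2$ successive attempts to light $Y_{z'}$. Each succeeds with conditional probability at least $1/(2g')$. So $Y_{z'}$ is lit before $U$ with probability at least $1-2\varepsilon$.

By (L2), for large $u$, the probability that $Y_{z'}$ is lit before $U$ but is not filled in some block of $(U,2U]$ is at most $\varepsilon^2$. If the configuration in its box at time $U$ is outside $\mathcal A_{z'}$, this failure has conditional probability greater than $\varepsilon$. Hence that configuration belongs to $\mathcal A_{z'}$ with probability at least $1-3\varepsilon$.

The same reasoning, started from a full $Y_z$, shows that $\mathcal A_z$ is non-empty. Rescaling $\varepsilon$ finishes the proof. ∎

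## 5 Proofs of results in Section 4

### 5.1 Proof of Proposition 1

Group the blocks into *stretches* of $u=g^6$ blocks, and consider times up to $3KL$. Write $E^i_j$ for the events of $Y_i$. Let $\mathcal E$ be the event that, for every two consecutive stretches, there is an $i$ for which all the $E^i_j$ in those stretches hold.

Given blocks $j_1,\dots,j_m$, at least half of them have the same parity. Events in distinct blocks of equal parity are independent, and Lemma 3 applies within a single block. Therefore
$$P(\mathcal E^c)\le3K(2u)^m2^me^{-m\mu/2}\le e^{-m\mu/4}.$$

Consider a source $Y_1\times\{v_0\}$, where $v_0\le KL$ is a multiple of the mesh of $Y_1$. Call it *regular* if:

1. the conclusion of (L2) holds for every $Y_i$ and every later block;
2. whenever some $Y_i$ is lit throughout a stretch, every $Y_j$ is lit in some block of that stretch.

Under 1, a stretch throughout which $Y_i$ is lit provides at least $g^4$ successive attempts to light $Y_j$. Each starts at a stopping time when $Y_i$ is full, and succeeds with conditional probability at least $1/(2g)$. So a source is irregular with probability at most $e^{-\mu^2}$.

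Call a source *sound* if it lights $Y_1$ in the next block, and $E^1_j$ holds for the $3u$ blocks starting there. Call a time $v_1$ a *sound sink* if it is well fed for $Y_1$, and $E^1_j$ holds for the preceding $3u$ blocks. Each property has probability at least $0.9$ and depends on fewer than $4u$ blocks.

Suppose $\mathcal E$ holds, the source $v_0$ is sound and regular, and $v_1\ge v_0+10uL$ is a sound sink. Then $Y_1$ is lit throughout an initial stretch. If some oasis is lit throughout a stretch, then the oasis supplied by $\mathcal E$ becomes lit during that stretch and stays lit throughout the next. By induction and property 2, $Y_1$ is lit at some point in every later stretch. Soundness of the sink now gives $Y_1\times\{v_0\}\leadsto Y_1\times\{v_1\}$.

By Markov's inequality, more than $1\%$ of the sources are irregular with probability at most $100e^{-\mu^2}$. By Hoeffding's inequality, outside probability $2e^{-cg^4}$, at least $80\%$ of the sources in $(0,KL]$ and $80\%$ of the sinks in $(KL,2KL]$ are sound. Also $10u/K\le0.01$.

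So the event $E_0$ for block length $KL$ fails with probability at most $e^{-m\mu/16}$. The first condition of (3) is unchanged, and the second holds because $K\ge m^8$. ∎

### 5.2 Splitting a ball that does not grow

**Lemma 5.** *For every $A$ there is $N$ such that the following holds for every $r$ and all large $s$. Let $Y\subset\mathcal G$ have at most $N+r$ sites and $D$-diameter at most $t$. Assume $p_v(Y,Y)\ge0.999$ for all $v\ge b^t$. Suppose that in some environment $\omega'\le\omega$, there are $N$ sites of $Y$ that are good and at mutual distances greater than $t+s$.*

*Then in $\omega$, the set $Y$ is a $(b^{t''},As)$-oasis for every integer $t''\in[t+2s,\,t+10^5s]$.*

*Proof.* Use the mesh $h=b^t$ as the unit of time, and put $n=b^{t''-t}$. Harris' inequality gives $q\ge a^{(N+r)^2}$. So only the last condition of (3) needs proof.

Put $T=b^{\lfloor s/4\rfloor}$ and $S_j=1000K_0^jT$. Let $J$ be the largest index with $S_J\le b^{s/2}$; it is of order $s$. Call an integer pair $(v,v')$ *broken* if $Y\times\{v\}\not\leadsto Y\times\{v'\}$. Call an integer $u$ *bridged* if, for some $1\le j\le J$, at most $1\%$ of the pairs in $(u-S_j,u]\times(u,u+S_j]$ are broken.

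Choose one pair uniformly and independently at each scale $j$. If $u$ is not bridged, then with probability at least $200^{-J}$ every chosen pair is broken and has both ends at least $2K_0^jT$ from $u$.

We bound the probability that fixed such pairs are all broken by passing to $\omega'$. There, Lemma 1 shows that any two of the $N$ sites satisfy $\iota_{2S_J}\le Cb^{-s/2}$. Lemmas 3 and 4 then give
$$P(u\text{ is not bridged})\le2\cdot200^J(1-\delta^3/4)^{NJ}.$$
For large $N$, every $u\in[0,2n]$ is therefore bridged, outside probability $e^{-2As}$.

We may also assume that the conclusion of Lemma 2 holds for all integer sources, sinks and intervals of lengths $S_j$ in $[0,3n]$. The exceptional probability is at most $Cn^3Je^{-q^2T/200}\le e^{-2As}$.

Fix $v_0$ and let $Z=\{v>v_0:(v_0,v)\text{ is not broken}\}$. Call $v_0$ a *sound source* if $Z$ has density at least $0.9$ in $(v_0,v_0+2S_J]$. Define sound sinks by time reversal. Each has probability at least $0.99$.

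Put $W(u)=|Z\cap(v_0,u]|-(u-v_0)/2$. Call $u\ge v_0+S_J$ a *record* if it maximizes $W$ on $[v_0,u]$. For a sound source, there is a record in $[v_0+S_J,v_0+2S_J]$.

At a record $u$, the set $Z$ has density at least $1/2$ in each $(u-S_j,u]$. Take a scale $j$ that bridges $u$. At least $95\%$ of the times in $(u,u+S_j]$ are reached from $80\%$ of $(u-S_j,u]$. By Lemma 2 these times belong to $Z$. Thus $W(u+S_j)>W(u)$, and another record follows within distance $S_J$.

Now let $v_0\ge0$ be a sound source and $v_1\in[v_0+4S_J,2n]$ a sound sink. There is a record $u\in[v_1-S_J,v_1)$. At least half of $(u-S_J,u]$ lies in $Z$, and at least $80\%$ of it leads to $v_1$. By Lemma 2, $(v_0,v_1)$ is not broken.

Finally, $n/S_J\ge b^s$. By Hoeffding's inequality, outside probability $e^{-2As}$, at least $80\%$ of the sources in $(0,n]$ and of the sinks in $(n,2n]$ are sound. This proves $P(E_0^c)\le e^{-As}$. ∎

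**Lemma 6.** *Given $N$, $H$ and $\varepsilon$, there are $c_2$ and $t_2$ such that, for each large $t'$, the following holds with $\mathbb P$-probability at least $1-\varepsilon$. Whenever*
$$0\in\mathcal G,\qquad t_2\le t\le t',\qquad|B(0,t'+c_2)|\le H|B(0,t)|,\tag{7}$$
*there are $N$ sites of $B(0,t+2)$, and an environment $\omega'\le\omega$ in which these sites are good and at mutual distances greater than $t'$.*

*Proof.* Let $\pi(x)$ be the good site nearest to $x$ in $\mathbb Z^d$, with ties broken lexicographically. Put $\eta=\varepsilon/10$. Choose $r_1$ with $\mathbb P(\pi(0)\notin\Lambda_{r_1})\le\eta$, and an integer $M\ge2NH|\Lambda_{r_1}|/\eta$. Put $Q=(2M)!$, $j_0=Q+3$ and $c_2=j_0+2$.

*Choice of spacing.* Let $\varphi_j(n)=\mathbb P\big(D(\pi(0),\pi(ne_1))>t'+j\big)$. By (2),
$$\varphi_{j+1}(n+n')\le\varphi_j(n)+\varphi_j(n').$$
Also $\varphi_j(n)\to1$ as $n\to\infty$, while $\varphi_j(n)\to0$ as $t'\to\infty$ with $n$ fixed.

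Write the least $n$ with $\varphi_{j_0}(n)>\eta$ as $Q\ell+n'$, where $0\le n'<Q$. For large $t'$ we have $\ell\ge1$ and $\varphi_{j_0-1}(Q\ell)\ge\eta/2$. Every positive $i\le2M$ divides $Q$. Therefore
$$\varphi_{j_0}(i\ell)\le\eta\quad(1\le i\le M),\qquad\varphi_2(i\ell)\ge\frac{\eta}{2Q}\quad(1\le i\le2M).\tag{8}$$
Put $z=\ell e_1$.

*A ball satisfying (7) contains many multiples of $z$.* Call a good site $x$ *deficient* if, for some $t=t(x)$, the translate of (7) holds but $B(x,t+1)$ contains fewer than $N$ of the sites $x+iz$, $|i|\le M$. We take the least such $t$.

Call $i\in[1,M]$ *fine* for $x$ if $\pi(x+iz)$ lies in both $x+iz+\Lambda_{r_1}$ and $B(x,t'+j_0)$. By (8), the probability that $0$ is good with fewer than $M/2$ fine indices is at most $4\eta$.

Let each deficient $x$ with at least $M/2$ fine indices spread unit mass uniformly over $B(x,t(x))$. Fix a receiver $y$ and put $B^*=B(y,t'+j_0+1)$. By (2) and (7), each sender gives $y$ at most $H/|B^*|$.

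For senders $x$ and fine $i$, the points $x+iz$ lie in $B^*+\Lambda_{r_1}$. Each point arises fewer than $N$ times. Indeed, among the senders producing it, take the one with the largest $t(x)$; all the others lie in its ball $B(x,t(x)+1)$.

So there are at most $2N|B^*||\Lambda_{r_1}|/M$ senders, and $y$ receives at most $\eta$. By mass transport, $0$ is deficient with probability at most $5\eta$.

*A smaller environment separates these sites.* Consider the boxes $iz+\Lambda_{r_2}$, $|i|\le M$. Let $\mathcal S$ be the event that good sites in different boxes are always at distance greater than $t'$. It is an intersection of decreasing events, one for each pair of boxes.

For fixed $r_2$ and large $t'$, each of these has probability at least $\eta/(4Q)$, by (2) and (8). Harris' inequality gives
$$\mathbb P(\mathcal S)\ge c_*:=\big(\eta/(4Q)\big)^{(2M+1)^2}.$$
This bound does not depend on $r_2$. We can therefore choose $r_2$ so that all the boxes contain good sites with probability at least $1-\eta c_*$.

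By Harris' inequality and Strassen's theorem, we can couple $\omega'\sim\mathbb P(\cdot\mid\mathcal S)$ and $\omega\sim\mathbb P$ with $\omega'\le\omega$. Outside probability $\eta$, every box contains a site $y_i$ that is good in $\omega'$, and hence in $\omega$. Choose $t_2$ so that, outside probability $\eta$, the good sites of each box have diameter at most $t_2$ in $\omega$.

If $0$ is not deficient and (7) holds, then $N$ of the sites $iz$ lie in $B(0,t+1)$. The corresponding $y_i$ have the required properties. ∎

### 5.3 Proof of Proposition 2

Put $\varepsilon=\gamma/100$ and $H=1024/\varepsilon$. Call a good site $x$ *seeded* if $B(x,r)$ contains a set $Y$ of at most $r$ sites with $p_v(Y,Y)\ge0.999$ for all $v\ge r$. By (1), we can fix $r$ so that $0$ is good but not seeded with probability at most $\varepsilon$.

We then choose, in this order:

- a large constant $A'$;
- $N$ from Lemma 5, applied with $64A'$;
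- $c_2,t_2$ from Lemma 6;
- a large integer $s_0$;
- a large $t_*$.

Put $s_k=16^ks_0$. For good $x$, let the *level* $k_x(t)$ be the largest $k\ge0$ such that $B(x,t)$ contains a $(b^t,A's_k)$-oasis. Set $k_x(t)=-1$ if there is none.

Markov's inequality gives $P(E_0^c)\le16\sup_{v\ge h}(1-p_v(Y,Y))$. So by (1), every good $x$ has $k_x(t)\ge0$ for all large $t$.

There is a constant $c_1$ such that the following hold whenever $t''-t\in[20s_k,10^4s_k]$.

**(A)** If $k_x(t)\ge k$ and $D(x,y)\le t+s_k$, then $k_y(t'')\ge k-1$.

**(B)** If $B(y,t+s_k)$ contains $256$ sites of level at least $k$ at time $t$, at mutual distances greater than $t+c_1$, then $k_y(t'')\ge k+1$.

These follow from Proposition 1, with $m=1$ and $m=256$, and $g=b^{s_k+3}$. Lemma 1 supplies $c_1$. For the filling hypothesis, note that the sites of the oases are within distance $t+s_k+2$ of each other. Start from $Y_i$, and consider the first block after time $b^{t+s_k+2}$. With probability at least $a/2$, a given site of $Y_j$ is infected at a fraction $a/2$ or more of its times. Since $qn\ge\mu^8$, the set $Y_j$ is filled with probability at least $a/4$.

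Let $\bar k$ be the largest $k$ with $s_k\le10^{-5}\varepsilon t_*$. Choose $t$ uniformly among the integers of $[t_*,2t_*)$. Let $\mathbf P$ be the joint law of $(\omega,t)$ restricted to $\{0\in\mathcal G\}$, so that its total mass is $\gamma$.

Put $s'_k=20s_k+20s_{k+2}=5140s_k$. Say that $x$ *fails at $k$* if $k_x(t)\ge k$ and $k_x(t+s'_k)\le k$. Shifting $t$ by $s$ changes a probability by at most $s/t_*$. Telescoping therefore gives
$$\mathbf P(k_0(t)\ge\bar k)\ge\gamma-2\varepsilon-\sum_{k<\bar k}\mathbf P(0\text{ fails at }k).\tag{9}$$
Say that $x$ *grows at $k$* if $|B(x,t+s_k-1)|>H|B(x,t+c_1+1)|$.

*Failures with growth.* Let each $x$ that fails and grows at $k$ send mass $1/|B(x,t+c_1+1)|$ to every $y\in B(x,t+s_k-1)$. It sends more than $H$ in total.

The senders to a given $y$ are within distance $t+s_k$ of each other. By (B), they are covered by fewer than $256$ balls of radius $t+c_1$. By (2), the senders in each ball contribute at most one. So $y$ receives at most $256$.

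Every receiver has $k_y(t+20s_k)\in\{k-1,k,k+1\}$. The lower bound is (A). If the level were at least $k+2$, then (A) would give $k_x(t+s_k')\ge k+1$ for a sender $x$, which is impossible. Mass transport now yields
$$\sum_{k<\bar k}\mathbf P(0\text{ fails and grows at }k)\le\frac{256}{H}\sum_{k<\bar k}\Big(\mathbf P\big(|k_0(t)-k|\le1\big)+\frac{20s_k}{t_*}\Big)\le\varepsilon.$$

*Failures without growth.* Let $Z$ be the set of integers $t'\in[t_*,3t_*]$ at which the conclusion of Lemma 6 fails. Call $t$ *spoiled* if, for some $k<\bar k$, the set $Z$ contains all integers of $[t+s_k/2,\,t+3s_k/4]$.

A spoiled $t$ is the left endpoint of an interval in which $Z$ has density at least $1/5$. A greedy covering shows that there are at most $5|Z|$ spoiled times. So $t$ is spoiled with probability at most $11\varepsilon$.

Suppose that $0$ is seeded, $t$ is not spoiled, and $0$ does not grow at $k$. Pick $t'\in[t+s_k/2,\,t+3s_k/4]\setminus Z$. Then (7) holds with $t+c_1+1$ in place of $t$. Add the $N$ sites supplied by Lemma 6 to the set that makes $0$ seeded. The resulting set has diameter at most $\tilde t=t+c_1+4$.

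Apply Lemma 5 with $\tilde t$ in place of $t$, and with $s=t'-\tilde t\ge s_k/4$. It gives $k_0(t+s'_k)\ge k+1$, so $0$ does not fail at $k$.

By (A), failure at $k$ forces $k_0(t)\in\{k,k+1\}$. Each pair $(\omega,t)$ thus contributes at most two failures. The failures without growth therefore sum to at most $2(\varepsilon+11\varepsilon)=24\varepsilon$.

Substituting in (9) gives $\mathbf P(k_0(t)\ge\bar k)\ge\gamma/2$, so the same bound holds for some deterministic $t$. Finally, $A's_{\bar k}\ge At_*$ if $A'$ was chosen large enough. ∎

## Appendix: proof of Proposition 3

The *environment in $V$* consists of the variables of the sites of $V$ and of the edges with both ends in $V$. A random finite set $\Gamma$ is a *stopping set* if each event $\{\Gamma=V\}$ is determined by the environment in $V$. Let $\mathcal F_\Gamma$ record $\Gamma$ and its environment.

**Claim.** *Let $\Gamma\subset W$ be a stopping set, and let $x\in\Gamma$ and $t\ge t_0$ be $\mathcal F_\Gamma$-measurable. There is a stopping set $\Gamma'\supset\Gamma$, all of whose sites are at $\rho^W$-cost at most $Ct$ from $\Gamma$, with the following property. Given $\mathcal F_\Gamma$, it stochastically dominates the set of sites that are $t$-adjacent to $x$ in $W$ in an independent environment.*

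*Proof.* Put $T=b^t$, and let $\partial\Gamma$ be the outer boundary of $\Gamma$ in $W$. Start with $V=\Gamma\cup\partial\Gamma$. Whenever $\iota_T^V(z,y)\ge T^{-2d-3}$ for some $z\in\partial\Gamma$ and $y\in V$, add to $V$ the neighbours of $y$ in $W$. By finite speed, this terminates in a stopping set $\Gamma'$, and the cost bound holds.

A path from $z\in\partial\Gamma$ that leaves $\Gamma'$ first reaches the inner boundary of $\Gamma'$. So for $y\notin\Gamma'$,
$$\iota^W_T(z,y)\le(CT)^dT^{-2d-3}+e^{-T}<T^{-d-2}.$$

Now resample the environment in $\Gamma$. Given $\mathcal F_\Gamma$, the result has law $\mathbb P$. Suppose that in this environment $y\notin\Gamma$ is $t$-adjacent to $x$ in $W$. Decomposing paths at their last exit from $\Gamma$, and using finite speed, we find $z\in\partial\Gamma$ with $\iota_T^{W\setminus\Gamma}(z,y)\ge T^{-d-2}$. This quantity is unaffected by the resampling, so $y\in\Gamma'$. ∎

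*Proof of (a).* Apply the claim repeatedly, starting from $\Gamma=\{0\}$, with $x=0$. Each application produces at least $\nu(t)$ sites with conditional probability at least $\beta$. A bounded number of applications therefore suffices. ∎

*Proof of (b).* Maintain a stopping set $\Gamma$ and a site $y\in\Gamma$, starting from $\Gamma=\{0\}$. While $|x-y|_\infty\ge d$, put
$$\ell=\min\{R_u-1,\ \lfloor|x-y|_\infty/d\rfloor\},$$
and let $v$ be the least index with $\ell<R_v$.

We have $\mathbb P(\mathcal X(t_v,\ell))\ge\beta$. On that event, some $w$ with $|w|_\infty=\ell$ is $Ct_v$-adjacent to $0$ inside $\Lambda_\ell$. By lattice symmetry, with probability at least $\beta/(d2^d)$ there is such a $w$ satisfying $w\cdot(x-y)\ge\ell|x-y|_\infty$. Then
$$|x-y-w|_2\le|x-y|_2-\frac{\ell}{2\sqrt d}.$$

By the claim, an expected bounded number of applications, each of cost $Ct_v$, adds such a site $y+w$ to $\Gamma$. We then replace $y$ by $y+w$. All the boxes used lie in $\Lambda_{CQR_u}$.

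At most $CQ$ moves have $\ell=R_u-1$. Every other move reduces $|x-y|_2$ by a fixed factor, so at most $C(1+\log(R_v/R_{v-1}))$ of them have index $v$. A bounded number of lattice steps finishes the journey. The expected total cost is at most $CQf_ut_u$. ∎
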